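# Sharp asymptotics and boundary contact in two spectral optimization problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda(\beta,\delta)$ be the least positive principal eigenvalue of the Neumann Laplacian in a box $\Omega\subset\mathbb R^N$, among weights equal to $1$ on a set of measure $\delta$ and to $-\beta$ elsewhere. Mazzoleni, Pellacci and Verzini estimated $\Lambda(\beta,\delta)$ in terms of the optimal level $M(\delta)$ of the spectral drop problem. We sharpen their inequality, and show that the new constant is optimal in the range relevant to large $\beta$. For every Lipschitz box and every $\delta$, we then prove that $M(\delta)-\Lambda(\beta,\delta)\sim K\beta^{-1/2}$. The constant $K>0$ is explicit, and it determines which drops can arise in the limit. We also prove that every optimal set meets $\partial\Omega$ in a set of positive surface measure, for all $\beta$ and $\delta$. Finally, in smooth boxes we obtain the exact two-term expansion for small volumes, uniformly in $\beta$ up to $\beta=+\infty$.

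## 1. Introduction

Throughout the paper a *box* is a bounded, connected, Lipschitz open set $\Omega\subset\mathbb R^N$, $N\ge2$. We study two optimization problems in $\Omega$. The first comes from population dynamics [8, 15]. A species grows at rate $1$ in a favorable region $D$ and declines at rate $\beta$ outside it, and a smaller eigenvalue gives it better chances of survival.

**Definition 1.1.** Let $0<\delta<|\Omega|$ and $\beta>\delta/(|\Omega|-\delta)$. For $D\subset\Omega$ with $|D|=\delta$, set $m_D=\mathbf 1_D-\beta\mathbf 1_{\Omega\setminus D}$ and
$$\lambda(\beta,D)=\min\left\{\frac{\int|\nabla u|^2}{\int m_Du^2}:\ u\in H^1(\Omega),\ \int m_Du^2>0\right\},\qquad \Lambda(\beta,\delta)=\min_{|D|=\delta}\lambda(\beta,D).$$

The second is the spectral drop problem of Buttazzo and Velichkov [7]. One minimizes, among quasi-open sets $D$ of measure $\delta$, the first eigenvalue $\mu(D,\Omega)$ with Dirichlet conditions on $\partial D\cap\Omega$ and Neumann conditions on $\partial D\cap\partial\Omega$. We use its formulation in terms of functions.

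**Definition 1.2.** For $0<\delta<|\Omega|$,
$$M(\delta)=\min\left\{\int|\nabla u|^2:\ u\in H^1(\Omega),\ \int u^2=1,\ |\{u\ne0\}|\le\delta\right\}.$$
The set of nonnegative minimizers is $\mathcal U(\delta)$. The sets $D_u=\{u>0\}$, $u\in\mathcal U(\delta)$, are the *optimal drops*. We also write $\Lambda(\infty,\delta)=M(\delta)$ and $\lambda(\infty,D)=\mu(D,\Omega)$.

Mazzoleni, Pellacci and Verzini [17, Theorem 1.4] linked the two problems by proving that
$$M(\delta+\varepsilon)\Big(1-\sqrt{\tfrac{\delta}{\varepsilon\beta}}\Big)^2\le\Lambda(\beta,\delta)\le M(\delta)\qquad\text{for }\ \frac\delta\beta<\varepsilon<|\Omega|-\delta,\tag{1.1}$$
and that $\Lambda(\beta,\delta)\to M(\delta)$ as $\beta\to\infty$. For small volumes in convex polygons they deduced the rate $O(\beta^{-1/3})$ [18]. We know of no better rate in the literature. Our first result sharpens (1.1).

**Theorem 1.3.** *If $\delta/\beta<\varepsilon<|\Omega|-\delta$, then*
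$$M(\delta+\varepsilon)\Big(1-\frac{\delta}{\varepsilon\beta}\Big)\le\Lambda(\beta,\delta)\le M(\delta).$$
*Whenever $\delta/\beta<\varepsilon\le\delta$, the infimum of $\Lambda(\beta,\delta)/M(\delta+\varepsilon)$ over all boxes with $|\Omega|>\delta+\varepsilon$ equals $1-\delta/(\varepsilon\beta)$.*

The choice $\varepsilon=\delta\beta^{-1/2}$ suggests the rate $\beta^{-1/2}$. Our main result shows that this is the exact rate in every box, and identifies the coefficient.

**Theorem 1.4.** *Let $\Omega$ be any box and $0<\delta<|\Omega|$. Every optimal drop has finite, positive perimeter $P(D_u,\Omega)$, and*
$$\lim_{\beta\to\infty}\sqrt\beta\,\big(M(\delta)-\Lambda(\beta,\delta)\big)=\max_{u\in\mathcal U(\delta)}\mathcal K(u),\qquad\text{where }\ \mathcal K(u)=M(\delta)^{3/2}\,\frac{\big(\int u\big)^2}{P(D_u,\Omega)}.$$
*If $\beta_n\to\infty$ and $D_n$ achieves $\Lambda(\beta_n,\delta)$, then, along a subsequence, $|D_n\triangle D_u|\to0$ for some maximizer $u$ of $\mathcal K$.*

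For almost every volume the coefficient has a simpler form.

**Corollary 1.5.** *If the monotone function $M$ is differentiable at $\delta$, then $M'(\delta)<0$ and*
$$\Lambda(\beta,\delta)=M(\delta)+\frac{M'(\delta)}{\sqrt{\beta M(\delta)}}\max_{u\in\mathcal U(\delta)}P(D_u,\Omega)+o(\beta^{-1/2}).$$
*In this case the limit $\beta\to\infty$ selects optimal drops of largest perimeter.*

For example, in a convex polytope with $\delta$ small, the optimal drops are spherical sectors [17, Theorem 1.7], and
$$\frac{\Lambda(\beta,\delta)}{M(\delta)}=1-\frac{2}{j\sqrt\beta}+o(\beta^{-1/2}),$$
where $j^2$ is the first Dirichlet eigenvalue of $B_1$.

For a fixed smooth set, corrections of order $\beta^{-1/2}$ are a familiar boundary layer effect in large coupling limits [6]. Here the set is unknown and depends on $\beta$, the limit may be nonunique, and the free boundary may reach a Lipschitz wall. We use no regularity theorem for the free boundaries (see [5, 12] for such results in related settings).

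A consequence of (1.1) in [17, Corollary 1.5] suggests that optimal sets touch $\partial\Omega$. This is known in dimension one, in orthotopes and cylinders [14, 3], and for small $\delta$ in regular boxes [19]. For general boxes and volumes it is stated as open in [19], with reference to [16, Open Problem 1]. For drops it is known in smooth boxes of low dimension ([7, Remark 4.3], [17, Remark 2.15]). We prove it in general.

**Theorem 1.6.** *Let $\Omega$ be any box, $0<\delta<|\Omega|$ and $\delta/(|\Omega|-\delta)<\beta\le\infty$. Every set $D$ achieving $\Lambda(\beta,\delta)$ satisfies*
$$\mathcal H^{N-1}(\partial D\cap\partial\Omega)>0.$$

Finally we consider small volumes. Let $\lambda_\beta$ be the principal eigenvalue in $\mathbb R^N$ of the weight $\mathbf 1_{B_1}-\beta\mathbf 1_{\mathbb R^N\setminus B_1}$, with radially decreasing eigenfunction $w_\beta\in H^1(\mathbb R^N)$ (see [19, Theorem 2.2]). For $\beta=\infty$ we take the first Dirichlet eigenpair of $B_1$. Set
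$$c^*=\frac{4(N-1)\,\omega_{N-1}}{N(N+1)\,\omega_N},\qquad c_\beta=c^*\,\frac{\int_{\mathbb R^N}|y|\,|\nabla w_\beta|^2}{\int_{\mathbb R^N}|\nabla w_\beta|^2},\qquad r=\Big(\frac{2\delta}{\omega_N}\Big)^{1/N}.$$
Let $H$ be the mean curvature of $\partial\Omega$, and $\hat H=\max H$.

**Theorem 1.7.** *Let $\Omega$ be smooth and $\beta_0>0$. There are $C,\delta_0>0$ such that, for all $\beta\in[\beta_0,\infty]$ and $\delta<\delta_0$,*
$$\Big|\frac{r^2\Lambda(\beta,\delta)}{\lambda_\beta}-\big(1-c_\beta\hat Hr\big)\Big|\le Cr^2.$$
*Moreover, if $D_{x_0}$ is the intersection of $\Omega$ with a ball centered at $x_0\in\partial\Omega$, and $|D_{x_0}|=\delta$, then*
$$1\le\frac{\lambda(\beta,D_{x_0})}{\Lambda(\beta,\delta)}\le1+c_\beta\big(\hat H-H(x_0)\big)r+Cr^2.$$

For $\beta=\infty$, this closes the gap between the two constants in [17, Theorem 1.8]. The second estimate removes the error $\beta^{-1/3}$ from [17, Corollary 1.9]. For each fixed finite $\beta$, the expansion with remainder $o(r)$ is due to Ferreri, Mazzoleni, Pellacci and Verzini [13], who need only $C^{2,1}$ boxes and also locate the optimal sets. The new points here are the endpoint $\beta=\infty$, the uniformity in $\beta$ and the remainder $O(r^2)$.

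**Plan of the paper.** Section 2 collects background and proves an optimality condition for drops. Section 3 contains the proofs of Theorems 1.3 and 1.4 and of Corollary 1.5. Theorems 1.6 and 1.7 are proved in Sections 4 and 5.

**Notation.**
- Integrals with no domain are over $\Omega$, except in Section 5.2. We set $\omega_N=|B_1|$.
- $P(E,\Omega)$ is the relative perimeter and $\partial^*E$ the reduced boundary.
- $C$ denotes positive constants that may change from line to line.

## 2. Preliminaries and background

### 2.1. The survival threshold

We use the following standard facts ([15], see also [17, Theorem 2.1]). The level $\lambda=\Lambda(\beta,\delta)$ is positive and achieved. If $D$ is optimal, its eigenfunction $u>0$ is bounded, belongs to $W^{2,p}_{\rm loc}(\Omega)$ for all $p<\infty$, and satisfies
$$\int\nabla u\cdot\nabla\psi=\lambda\int m_Du\psi\qquad\text{for all }\psi\in H^1(\Omega).\tag{2.1}$$
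The level sets of $u$ are negligible, and $D=\{u>t\}$ up to a null set, for some $t>0$. We always use this representative, and call $(D,u,t)$ an *optimal triple*.

### 2.2. Spectral drops

Fix $\delta$, and write $M=M(\delta)>0$ and
$$F(v)=\int|\nabla v|^2-M\int v^2.$$
Then $F(v)\ge0$ whenever $|\{v\ne0\}|\le\delta$. If $u\in\mathcal U(\delta)$, then
$$\int\nabla u\cdot\nabla\psi=M\int u\psi\qquad\text{for all }\psi\in H^1(\Omega)\text{ vanishing a.e. on }\{u=0\}.\tag{2.2}$$
Taking $\psi=\eta^2u$ gives
$$F(\eta u)=\int u^2|\nabla\eta|^2\qquad\text{for Lipschitz }\eta.\tag{2.3}$$
We also recall that, in any box $O$, the relative isoperimetric inequality yields
$$\int_O\psi^2\le C\,|\{\psi\ne0\}|^{2/N}\int_O|\nabla\psi|^2\qquad\text{if }\psi\in H^1(O),\ |\{\psi\ne0\}|\le|O|/2.\tag{2.4}$$

**Lemma 2.1.** *If $0<|\{v\ne0\}|<\delta$, then $F(v)>0$. In particular, $|D_u|=\delta$ for every $u\in\mathcal U(\delta)$.*

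*Proof.* Otherwise a multiple $u$ of $|v|$ lies in $\mathcal U(\delta)$, and the identity in (2.2) holds for all $\psi$ with sufficiently small support. By a partition of unity it holds for $\psi\equiv1$. This gives $\int u=0$, a contradiction. ∎

Now fix $u\in\mathcal U(\delta)$ and let $D=D_u$. Since $\Omega$ is connected, there is $X\in C_c^\infty(\Omega;\mathbb R^N)$ with $\int_D\operatorname{div}X=1$. Define
$$F'(v)=\int\Big[(|\nabla v|^2-Mv^2)\operatorname{div}X-2\,\nabla v\cdot(\nabla X)\nabla v\Big],\qquad\tau=-F'(u).$$
For small $\theta$, set $\Phi_\theta=\mathrm{id}+\theta X$, $v_\theta=v\circ\Phi_\theta^{-1}$ and $E_\theta=\Phi_\theta(E)$. A change of variables gives
$$F(v_\theta)=F(v)+\theta F'(v)+O(\theta^2\|v\|_{H^1}^2),\qquad|E_\theta|=|E|+\theta\int_E\operatorname{div}X+O(\theta^2).\tag{2.5}$$

**Lemma 2.2.** *Given $v\in H^1(\Omega)$ and $E\subset\Omega$, set $\xi=|E|-\delta$ and $e=\|v-u\|_{H^1}+|E\triangle D|$. If $e$ is small, there is $\theta=O(\xi)$ such that*
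$$|E_\theta|=\delta,\qquad F(v_\theta)=F(v)+\tau\xi+O(e|\xi|).$$
*In particular, if $E=\{v\ne0\}$, then*
$$F(v)+\tau\xi\ge-Ce|\xi|.\tag{2.6}$$

*Proof.* We have $|\xi|\le e$, $\int_E\operatorname{div}X=1+O(e)$ and $F'(v)=-\tau+O(e)$. By (2.5) and the intermediate value theorem, $|E_\theta|=\delta$ for some $\theta=-\xi(1+O(e))$. The expansion follows from (2.5). For (2.6), use $F(v_\theta)\ge0$. ∎

### 2.3. The optimality condition in a Lipschitz box

The next result is a weak form of the condition $|\nabla u|^2=\tau$ on the free boundary. The measure $\sigma$ in the proof goes back to Alt and Caffarelli [1]; see [5] for eigenvalue problems with Dirichlet walls. The additional point here is that no flux is lost on $\partial\Omega$.

**Proposition 2.3.** *Let $S=M\int u$ and $V(s)=|\{0<u\le s\}|$. Then $\tau>0$ and $\sqrt\tau\,P(D,\Omega)=S$. Moreover, as $s\to0^+$,*
$$\int_{\{0<u\le s\}}|\nabla u|^2=Ss+o(s),\qquad V(s)=\frac S\tau\,s+o(s).\tag{2.7}$$

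*Proof.* **Step 1: the flux measure.** Let $T_s=\min\{u/s,1\}$. For Lipschitz $\phi$, test (2.2) with $\phi T_s$ to get
$$\frac1s\int_{\{0<u\le s\}}\phi|\nabla u|^2=\int(Mu\phi-\nabla u\cdot\nabla\phi)\,T_s\ \longrightarrow\ \int(Mu\phi-\nabla u\cdot\nabla\phi)=:\int_{\overline\Omega}\phi\,d\sigma.$$
This defines a nonnegative measure $\sigma$ on $\overline\Omega$ of total mass $S$, and $\Delta u+Mu=\sigma$ in $\Omega$. The choice $\phi\equiv1$ gives the first formula in (2.7).

Let $\phi\ge0$ and $\xi=|\{\phi>0\}\cap\Omega\setminus D|$. Since $F(u+s\phi)=-2s\int\phi\,d\sigma+s^2F(\phi)$, inequality (2.6) yields
$$2s\int\phi\,d\sigma\le s^2\int|\nabla\phi|^2+\tau\xi+C\xi\big(s\|\phi\|_{H^1}+\xi\big),\tag{2.8}$$
provided $s>0$ and $s\|\phi\|_{H^1}+\xi$ is small.

In Steps 1–4, $x\in\overline\Omega$, balls are centered at $x$, and $\phi_r$ is a cutoff equal to $1$ on $B_r$, supported in $B_{2r}$, with $|\nabla\phi_r|\le C/r$. Taking $\phi=\phi_r$ and $s=\eta r$, with $0<\eta\le1$, we find for small $r$
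$$\frac{\sigma(B_r)}{r^{N-1}}\le C\eta+\frac C\eta\,\frac{|B_{2r}\cap\Omega\setminus D|}{r^N}.\tag{2.9}$$
In particular $\sigma(B_r)\le Cr^{N-1}$, so $\sigma$ vanishes on $\mathcal H^{N-1}$-null sets and its Newtonian potential is continuous. Also, $u$ is locally bounded, because $u\ge0$ and $-\Delta u\le Mu$. Hence $u$ is continuous in $\Omega$. By (2.2), $\sigma$ vanishes on the open set $D$.

**Step 2: $\tau>0$.** Suppose $\tau\le0$. In (2.8) take $\phi=\phi_r$ and $s=\xi/\|\phi_r\|_{H^1}$ (if $\xi=0$, let $s\to0$). Since $N\ge2$, the norms $\|\phi_r\|_{H^1}$ are bounded, and we obtain
$$\sigma(B_r)\le C|B_{2r}\cap\Omega\setminus D|.$$
Thus $\sigma$ has a bounded density with respect to Lebesgue measure, vanishing outside $\Omega\setminus D$. Then $u\in H^2_{\rm loc}(\Omega)$, so $\Delta u+Mu=0$ a.e. on $\{u=0\}$. It follows that $\sigma=0$, contradicting $S>0$.

**Step 3: finite perimeter.** For $v=(u-s)^+$, (2.2) gives $F(v)=sM\int v\le sS$. Inequality (2.6), with $\xi=-V(s)$, then gives $\limsup_{s\to0}V(s)/s\le S/\tau$. Now $T_s\to\mathbf 1_D$ in $L^1$, so lower semicontinuity and the Cauchy–Schwarz inequality yield
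$$P(D,\Omega)^2\le S\liminf_{s\to0}\frac{V(s)}s\le S\limsup_{s\to0}\frac{V(s)}s\le\frac{S^2}\tau.\tag{2.10}$$
It remains to prove that $S\le\sqrt\tau\,P(D,\Omega)$, since then equality holds throughout (2.10).

**Step 4: $\sigma$ is concentrated on $\partial^*D\cap\Omega$.** We use Federer's theorem in $\Omega$ and the trace theorem for $\mathbf 1_D\in BV(\Omega)$ on $\partial\Omega$ [2, Theorems 3.61 and 3.87]. They show that $\mathcal H^{N-1}$-a.e. point of $\overline\Omega\setminus(\partial^*D\cap\Omega)$ is of one of two types:
$$\text{(a) }\ |B_r\cap D|=o(r^N),\qquad\qquad\text{(b) }\ |B_r\cap\Omega\setminus D|=o(r^N).$$

At a point of type (a), apply (2.4) and (2.3) to $\phi_ru$. This gives
$$\int_{B_r\cap\Omega}u^2\le o(1)\int_{B_{2r}\cap\Omega}u^2.$$
By iteration, these integrals decay faster than any power of $r$. By (2.3) the same holds for $\int_{B_r\cap\Omega}|\nabla u|^2$, and hence for $\sigma(B_r)$. The points of type (a) therefore form a $\sigma$-null set.

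At a point of type (b), (2.9) gives $\sigma(B_r)=o(r^{N-1})$. Since $\mathcal H^{N-1}(\partial\Omega)<\infty$, the points of type (b) on $\partial\Omega$ form a $\sigma$-null set.

It remains to show that every point $x\in\Omega$ of type (b) lies in $D$. If $u(x)=0$, the mean of $u$ on $\partial B_r$ is at most
$$C\int_0^rs^{1-N}\sigma(B_s)\,ds=o(r).$$
As $u$ is a nonnegative subsolution, $\sup_{B_{2r}}u=o(r)$. By (2.3), $v=(1-\phi_r)u$ satisfies $F(v)=o(r^N)$ and $v\to u$ in $H^1$. But its volume excess is $\xi\le-|B_r\cap D|\le-r^N/C$. This contradicts (2.6), because $\tau>0$.

Consequently $\sigma=q\,\mathcal H^{N-1}|_{\partial^*D\cap\Omega}$ for some bounded function $q$.

**Step 5: $q\le\sqrt\tau$.** Consider a point $x\in\partial^*D\cap\Omega$ that is a Lebesgue point of $q$. By De Giorgi's theorem, in suitable coordinates $(D-x)/r\to\{y_N<0\}$ locally in measure, and the rescalings of $\sigma$ converge to $q(x)\mathcal H^{N-1}|_{\{y_N=0\}}$.

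Let $\phi\ge0$ be Lipschitz with compact support. Apply (2.8) to $\phi((\cdot-x)/r)$, with $sr$ in place of $s$. Dividing by $r^N$ and letting $r\to0$, we get
$$2s\,q(x)\int_{\{y_N=0\}}\phi\le s^2\int_{\mathbb R^N}|\nabla\phi|^2+\tau\,|\{\phi>0,\ y_N>0\}|.$$
Choose $\phi=\eta(y')\zeta(y_N)$, where $\zeta(0)=1$, $\zeta$ is affine on $[-1,0]$ and on $[0,h]$, and $\zeta=0$ outside $(-1,h)$. Take $s=\sqrt\tau\,h$, divide by $h$ and let $h\to0$:
$$2\sqrt\tau\,q(x)\int_{\mathbb R^{N-1}}\eta\le\tau\int_{\mathbb R^{N-1}}\eta^2+\tau\,\mathcal H^{N-1}(\{\eta>0\}).$$
Letting $\eta$ increase to the indicator of a ball gives $q(x)\le\sqrt\tau$. Hence $S\le\sqrt\tau\,P(D,\Omega)$. ∎

In particular, $\tau$ does not depend on $X$, and
$$\mathcal K(u)=\sqrt{M\tau}\int u=\frac{\tau\,P(D_u,\Omega)}{\sqrt M}.\tag{2.11}$$

## 3. The limit $\beta\to\infty$

### 3.1. The optimal inequality

As in [17, Lemma 3.3], we truncate the eigenfunction at a level that leaves an extra volume $\varepsilon$. The gain comes from estimating that level through $\int m_Du=0$.

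**Lemma 3.1.** *Let $(D,u,t)$ be an optimal triple and $\lambda=\Lambda(\beta,\delta)$. Let $\delta/\beta<\varepsilon<|\Omega|-\delta$ and $\chi=\delta/(\varepsilon\beta)$. Choose $s\in(0,t)$ with $|\{u>s\}|=\delta+\varepsilon$. Then $v=(u-s)^+$ satisfies*
$$\int|\nabla v|^2+\lambda\beta\int_{\Omega\setminus D}v^2\le\frac\lambda{1-\chi}\int_Dv^2.\tag{3.1}$$

*Proof.* Testing (2.1) with $1$ gives $\int_Du=\beta\int_{\Omega\setminus D}u\ge\beta\varepsilon s$. Therefore
$$s\int_Du\le\frac1{\beta\varepsilon}\Big(\int_Du\Big)^2\le\chi\int_Du^2,\qquad\text{so that}\qquad\int_Duv\ge(1-\chi)\int_Du^2.$$
Combining this with $(\int_Duv)^2\le\int_Du^2\int_Dv^2$, we obtain $\int_Duv\le(1-\chi)^{-1}\int_Dv^2$. To conclude, test (2.1) with $v$ and use $uv\ge v^2$ on $\Omega\setminus D$. ∎

*Proof of Theorem 1.3.* The function $v$ in Lemma 3.1 is admissible for $M(\delta+\varepsilon)$, which gives the lower bound. The upper bound follows by using $u\in\mathcal U(\delta)$ as a test function for $\lambda(\beta,D_u)$.

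To prove optimality, let $\varepsilon\le\delta$ and $\eta>0$. Take cubes $A$ and $B$ with $|A|=\delta$ and $|B|=\varepsilon+\eta$. Form $\Omega_h$ by joining two parallel faces with a right prism $T_h$ of length $1$, whose section is a small cube of $(N-1)$-measure $h$.

Let $y=\delta/(\beta|B|)<1$. The function equal to $1$ on $A$, equal to $y$ on $B$ and affine on $T_h$ gives
$$\Lambda(\beta,\delta)\le\frac{h(1-y)^2}{\delta(1-y)+O(h)}.\tag{3.2}$$
We claim that
$$\liminf_{h\to0}\frac{M(\delta+\varepsilon)}h\ge\frac1{\delta+\eta}.\tag{3.3}$$

Let $v_h$ be normalized minimizers. We may assume that $\int|\nabla v_h|^2=O(h)$, and that the means of $v_h$ on $A$ and $B$ converge to numbers $a$ and $b$. By the Poincaré inequality, $v_h$ differs from these means by $O(h^{1/2})$ in $H^1(A)$ and $H^1(B)$.

The trace maps $H^1$ into $L^p$ for some $p>2$. Hence the means of $v_h$ on the two ends of $T_h$ differ from those on the cubes by $O(h^{1/2-1/p})$. It follows that
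$$\int_{T_h}|\nabla v_h|^2\ge h\big((a-b)^2+o(1)\big),\qquad\int_{T_h}v_h^2\to0.$$
Thus $a^2|A|+b^2|B|=1$. Moreover $ab=0$, since $v_h$ vanishes on a subset of $A\cup B$ of measure at least $\eta$. As $|A|,|B|\le\delta+\eta$, (3.3) follows.

Divide (3.2) by $M(\delta+\varepsilon)$, let $h\to0$, and then let $\eta\to0$. ∎

### 3.2. The exact expansion

**Lemma 3.2.** *For every $u\in\mathcal U(\delta)$,* $\ \liminf_{\beta\to\infty}\sqrt\beta\,(M-\Lambda(\beta,\delta))\ge\mathcal K(u)$.

*Proof.* Let $\tau$ and $S$ be as in Proposition 2.3, and define $t>0$ by $M(1+\beta)t^2=\tau$. Fix $T>0$ and set
$$g(s)=\begin{cases}\sinh s/\sinh T,&0\le s\le T,\\ s-T+1,&s>T,\end{cases}\qquad v=t\,g(u/t),\qquad E=\{u>Tt\}.$$
As $\beta\to\infty$, we have $v\to u$ in $H^1$ and $|E\triangle D_u|\to0$.

By (2.7), the images under $u/t$ of the measures $t^{-1}|\nabla u|^2dx$ and $t^{-1}\tau\,dx$ on $\{0<u\le Tt\}$ both converge weakly to $S\,ds$ on $[0,T]$. Also $v=u-(T-1)t$ on $E$, while $u,v=O(t)$ outside $E$. Up to errors $o(t)$, we therefore have
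$$\int|\nabla v|^2=M+tS\int_0^T(g'^2-1)\,ds,\qquad M\int v^2=M-2(T-1)\,tS,$$
$$M(1+\beta)\int_{\Omega\setminus E}v^2=tS\int_0^Tg^2\,ds,\qquad\tau\,(|E|-\delta)=-T\,tS.$$

Lemma 2.2 provides $\theta=O(t)$ with $|E_\theta|=\delta$. The deformation changes $\int_{\Omega\setminus E}v^2$ only by a factor $1+O(t)$. Since $\int_0^T(g'^2+g^2)\,ds=\coth T$, we obtain
$$\int|\nabla v_\theta|^2-M\int m_{E_\theta}v_\theta^2=F(v_\theta)+M(1+\beta)\int_{\Omega\setminus E_\theta}v_\theta^2=tS(\coth T-2)+o(t).$$
Furthermore $\int m_{E_\theta}v_\theta^2\to1$, so
$$\Lambda(\beta,\delta)\le M-tS(2-\coth T)+o(t).$$
By (2.11), $\sqrt\beta\,tS\to\mathcal K(u)$. It remains to let $T\to\infty$. ∎

**Lemma 3.3.** *Let $\beta_n\to\infty$, let $(D_n,u_n,t_n)$ be optimal triples with $\int_{D_n}u_n^2=1$, and set $\lambda_n=\Lambda(\beta_n,\delta)$. Along a subsequence, $u_n\to u\in\mathcal U(\delta)$ in $H^1$, $|D_n\triangle D_u|\to0$, and*
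$$\limsup_n\sqrt{\beta_n}\,(M-\lambda_n)\le\mathcal K(u).$$

*Proof.* By (2.1),
$$\int|\nabla u_n|^2+\lambda_n\beta_n\int_{\Omega\setminus D_n}u_n^2=\lambda_n\le M.\tag{3.4}$$
In particular $\int_{\Omega\setminus D_n}u_n^2\le1/\beta_n$. Along a subsequence, $u_n\to u$ weakly in $H^1$, strongly in $L^2$ and a.e., and $u_n\mathbf 1_{\Omega\setminus D_n}\to0$ a.e.

Thus $\int u^2=1$ and $\mathbf 1_{D_n}\to1$ a.e. on $\{u>0\}$, which gives $|\{u>0\}|\le\delta$. Now (3.4) forces $u\in\mathcal U(\delta)$, together with
$$u_n\to u\ \text{ in }H^1,\qquad\lambda_n\to M,\qquad\beta_n\int_{\Omega\setminus D_n}u_n^2\to0.$$
By Lemma 2.1, $|D_n\triangle D_u|\to0$.

Let $X$ and $\tau$ be associated with $u$. The function
$$W_n=m_{D_n}u_n^2-(1+\beta_n)t_n^2\mathbf 1_{D_n}=-\beta_nu_n^2+(1+\beta_n)(u_n^2-t_n^2)^+$$
has gradient $2m_{D_n}u_n\nabla u_n$. Testing (2.1) with $2X\cdot\nabla u_n$ and integrating by parts, we get
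$$\int\Big[(|\nabla u_n|^2-\lambda_nm_{D_n}u_n^2)\operatorname{div}X-2\,\nabla u_n\cdot(\nabla X)\nabla u_n\Big]=-\lambda_n(1+\beta_n)t_n^2\int_{D_n}\operatorname{div}X.$$
The left-hand side tends to $-\tau$ and the last integral tends to $1$. Hence $\sqrt{\beta_n}\,t_n\to\sqrt{\tau/M}$.

Finally, $v_n=(u_n-t_n)^+$ is admissible for $M$, and $v_n\to u$ in $L^2$. Testing (2.1) with $v_n$ gives
$$M\le\frac{\int|\nabla v_n|^2}{\int v_n^2}=\lambda_n\Big(1+t_n\frac{\int v_n}{\int v_n^2}\Big).$$
Therefore $\limsup_n\sqrt{\beta_n}(M-\lambda_n)\le\sqrt{M\tau}\int u=\mathcal K(u)$. ∎

*Proof of Theorem 1.4.* The perimeters are finite and positive by Proposition 2.3. Apply Lemma 3.3 to a sequence realizing $\limsup_{\beta\to\infty}\sqrt\beta(M-\Lambda)$. Together with Lemma 3.2, this gives $u\in\mathcal U(\delta)$ such that
$$\sup_{\mathcal U(\delta)}\mathcal K\le\liminf_{\beta\to\infty}\sqrt\beta\,(M-\Lambda)\le\limsup_{\beta\to\infty}\sqrt\beta\,(M-\Lambda)\le\mathcal K(u).$$
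So the limit exists and the supremum is attained. Lemma 3.3, applied to an arbitrary sequence, gives the last assertion. ∎

*Proof of Corollary 1.5.* Let $u\in\mathcal U(\delta)$ and $D=D_u$. By (2.5), for $\theta$ of either sign,
$$|D_\theta|=\delta+\theta+O(\theta^2),\qquad M(|D_\theta|)\le M(\delta)-\tau\theta+O(\theta^2).$$
Hence $\tau=-M'(\delta)$ for every $u\in\mathcal U(\delta)$, and the claim follows from (2.11). ∎

## 4. Contact with the boundary

For finite $\beta$, the idea is that the regular part of the Neumann Green function makes a suitable energy strictly subharmonic under translations of $D$. This is reminiscent of the subharmonicity of the Robin function (see [4]). We must also control the part of $D$ that a translation pushes out of the box.

Let $\beta<\infty$, let $(D,u,t)$ be an optimal triple and $\lambda=\Lambda(\beta,\delta)$. Set
$$d=\operatorname{dist}(\cdot,\partial\Omega),\qquad L_r=D\cap\{d\le r\}.$$
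Note that $\partial D\cap\partial\Omega=\overline D\cap\partial\Omega$, and that any other representative of $D$ has a larger closure.

**Lemma 4.1.** *If $\mathcal H^{N-1}(\overline D\cap\partial\Omega)=0$, then $|L_r|=o(r)$ and $\int_{L_r}(u-t)=o(r^2)$ as $r\to0$.*

*Proof.* Given $\eta>0$, cover the compact set $\overline D\cap\partial\Omega$ by finitely many small open balls with radii $r_i$ such that $\sum r_i^{N-1}<\eta$. For small $r$ these balls cover $L_r$. Since $\partial\Omega$ is Lipschitz, $|L_r|\le Cr\sum r_i^{N-1}\le C\eta r$. This proves the first claim.

By assumption $(u-t)^+$ has zero trace, and $-\Delta u\le C$. The weak maximum principle gives $(u-t)^+\le Cw$, where $w\in H_0^1(\Omega)$ solves $-\Delta w=1$.

We estimate $w$ by a displacement argument in the spirit of [20]. Patching the inward directions of the Lipschitz charts, choose $Y\in C_c^\infty(\mathbb R^N;\mathbb R^N)$ such that $\mathrm{id}+rY$ maps $\Omega$ into $\Omega\cap\{d>r\}$ for small $r$. Extend $w$ by zero, and set $w_r=w\circ(\mathrm{id}+rY)^{-1}$. With $J(\psi)=\int(|\nabla\psi|^2-2\psi)$, a change of variables gives
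$$\int|\nabla(w_r-w)|^2=J(w_r)-J(w)=O(r).$$
Since $w_r=0$ on $\{d\le r\}$, Hardy's inequality yields
$$\int_{\{d\le r\}}w^2\le r^2\int\frac{(w-w_r)^2}{d^2}\le Cr^3.$$
Hence $\int_{L_r}(u-t)\le C|L_r|^{1/2}r^{3/2}=o(r^2)$. ∎

Put $k^2=\lambda\beta$ and $c=\lambda(1+\beta)$. Let $G$ be the inverse of $-\Delta+k^2$ in $\Omega$ with Neumann conditions, and let $G_0$ be its inverse in $\mathbb R^N$. Functions in $L^2(\Omega)$ are extended by zero, and $\langle\cdot,\cdot\rangle$ is the $L^2$ product. With $g=u\mathbf 1_D$, equation (2.1) reads $u=cGg$.

**Lemma 4.2.**

1. *If $f\in L^2(\Omega)$ and $|\{f\ne0\}|\le\delta$, then $c\langle f,Gf\rangle\le\|f\|_2^2$. Equality holds for $f=g$.*
2. *The symmetric operator $R=G-G_0$ on $L^2(\Omega)$ is nonnegative, and $\langle g,Rg\rangle>0$.*

*Proof.* Write $a_O(\psi)=\int_O(|\nabla\psi|^2+k^2\psi^2)$. The minimality of $\lambda$ means that $c\int_E\psi^2\le a_\Omega(\psi)$ for all $\psi\in H^1(\Omega)$ and $|E|\le\delta$. Taking $\psi=Gf$ and $E=\{f\ne0\}$, we get
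$$\langle f,Gf\rangle^2\le\|f\|_2^2\int_E\psi^2\le c^{-1}\|f\|_2^2\,\langle f,Gf\rangle.$$
Also $c\langle g,Gg\rangle=\int_Du^2$. This proves part 1.

Next, $\langle f,Gf\rangle$ is the maximum of $2\langle f,\psi\rangle-a_\Omega(\psi)$ over $H^1(\Omega)$. The choice $\psi=G_0f$ gives
$$\langle f,Gf\rangle\ge\langle f,G_0f\rangle+a_{\mathbb R^N\setminus\Omega}(G_0f).$$
For $f=g$ the last term is positive, because $G_0g>0$ everywhere. ∎

*Proof of Theorem 1.6 for $\beta<\infty$.* Suppose that $\mathcal H^{N-1}(\overline D\cap\partial\Omega)=0$. Write $u=U+h$, with $U=cG_0g$ and $h=cRg$. Since $g$ is bounded, $U$ is bounded and Lipschitz in $\mathbb R^N$. The function $h$ is bounded and satisfies
$$\Delta h=k^2h\ \text{ in }\Omega,\qquad\int_Duh>0.$$

Let $L=L_r$, $D'=D\setminus L$ and $|z|=r$. Then $D'+z\subset\Omega$ and $|D\setminus(D'+z)|\ge|L|$. Choose $A\subset D\setminus(D'+z)$ with $|A|=|L|$, and set
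$$f=(u\mathbf 1_{D'})(\cdot-z)+t\mathbf 1_A.$$
Then $|\{f\ne0\}|=\delta$, and
$$\|f\|_2^2=\|g\|_2^2-\int_Lu^2+t^2|L|.\tag{4.1}$$

A nonnegative quadratic form lies above its tangent planes. We use this for $G_0$ at the point $g(\cdot-z)$, together with translation invariance, and for $R$ at the point $g$:
$$c\langle f,G_0f\rangle\ge c\langle g,G_0g\rangle-2\int_LuU+2t\int_AU(\cdot-z),$$
$$c\langle f,Rf\rangle\ge c\langle g,Rg\rangle+2\int_{D'}u\,\big(h(\cdot+z)-h\big)-2\int_Luh+2t\int_Ah.$$
On $A$ we have $U(\cdot-z)+h\ge u-Cr\ge t-Cr$. Adding the two inequalities, and using Lemma 4.2 and (4.1), we find
$$2\int_{D'}u\,\big(h(\cdot+z)-h\big)\le\int_L(u^2-t^2)+Cr|L|.\tag{4.2}$$
The right-hand side is independent of $z$, and it is $o(r^2)$ by Lemma 4.1.

Now average (4.2) over $z\in\partial B_r$. For $x\in D'$, the mean of $h$ on $\partial B_r(x)$ is $\big(1+\frac{k^2r^2}{2N}+O(r^4)\big)h(x)$, with a factor independent of $x$. Dividing by $r^2$ and letting $r\to0$, we obtain
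$$\frac{k^2}N\int_Duh\le0,$$
a contradiction. ∎

*Proof of Theorem 1.6 for $\beta=\infty$.* It suffices to show that no $u\in\mathcal U(\delta)$ has zero trace. Suppose that $u\in H_0^1(\Omega)$, extend it by zero, and set $u_z=u(\cdot-z)$.

The function $n(z)=|\{u_z>0\}\setminus\Omega|$ is continuous. It vanishes at $0$ and equals $\delta$ for large $|z|$. So, for $z$ in a fixed bounded set, it takes arbitrarily small positive values.

Let $B$ be a large ball. Applying (2.4) in each of the finitely many components of $B\setminus\overline\Omega$, we find $z$ with $0<n(z)<\delta$ and
$$\int_{\mathbb R^N\setminus\Omega}\big(|\nabla u_z|^2-Mu_z^2\big)\ge0.$$
The same integral over $\mathbb R^N$ is zero, so $F(u_z|_\Omega)\le0$. Since $|\{u_z>0\}\cap\Omega|=\delta-n(z)$, this contradicts Lemma 2.1. ∎

## 5. Spherical shapes for small volumes

In this section $\Omega$ is smooth, $\beta\in[\beta_0,\infty]$, and constants depend only on $\Omega$ and $\beta_0$.

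### 5.1. The isoperimetric profile and the limit problem

Let $a=\omega_N/2$. The isoperimetric profiles of $\Omega$ and of the half-space are
$$I(s)=\min\{P(E,\Omega):|E|=s\},\qquad I_0(s)=Na^{1/N}s^{(N-1)/N}.$$
Fall's expansion [11, Corollary 1.3], as recalled in [17, Section 4.1], can be written as
$$\Big(\frac{I}{I_0}\Big)^2(a\varrho^N)=1-c^*\hat H\varrho+O(\varrho^2)\qquad\text{as }\varrho\to0.\tag{5.1}$$
We also use the Pólya–Szegő inequality relative to $\Omega$ (see [9]). If $0\le v\in H^1(\Omega)$, its decreasing rearrangement $v^*$ is locally absolutely continuous, and
$$\int_\Omega|\nabla v|^2\ge\int_0^{|\Omega|}I(s)^2\,|(v^*)'(s)|^2\,ds.\tag{5.2}$$
In [17], the ratio $I/I_0$ is replaced by its infimum over $(0,\delta]$. We keep its dependence on $s$. A related use of isoperimetric expansions, on closed manifolds, appears in [10].

Write $w=w_\beta$, normalized by $w(0)=1$, and set
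$$m=\mathbf 1_{B_1}-\beta\mathbf 1_{\mathbb R^N\setminus B_1},\qquad Q(f)=\int_{\mathbb R^N}\big(|\nabla f|^2-\lambda_\beta mf^2\big).$$
When $\beta=\infty$, functions are required to vanish outside $B_1$, and the terms containing $\beta$ are omitted. Let $j_1$ be the first positive zero of the Bessel function $J_{N/2}$. Then $j_1>j$, and we put $\gamma=1-j^2/j_1^2>0$.

**Lemma 5.1.** *We have*
$$C^{-1}\le\int_{\mathbb R^N}|\nabla w|^2\le\int_{\mathbb R^N}(1+|y|^2)|\nabla w|^2\le C.$$
*Moreover, every radial $f\in H^1(\mathbb R^N)$ can be written as $f=\alpha w+\psi$, with*
$$Q(f)\ge\gamma\int_{\mathbb R^N}|\nabla\psi|^2,\qquad\int_{B_1}f^2\le C\Big(\alpha^2+\int_{\mathbb R^N}|\nabla\psi|^2\Big).$$

*Proof.* In $B_1$, $w$ is the radial solution of $-\Delta w=\lambda_\beta w$ with $w(0)=1$, and $\lambda_\beta\in[\lambda_{\beta_0},j^2]$. This gives the bounds in $B_1$.

For $\rho=|y|>1$ and finite $\beta$, the flux $\rho^{N-1}|w'|$ is decreasing, hence bounded. By comparison, $w\le e^{-k_0(\rho-1)}$ with $k_0^2=\lambda_{\beta_0}\beta_0$. Therefore
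$$\int_{\{|y|>\rho\}}|\nabla w|^2\le Cw(\rho)\le Ce^{-k_0(\rho-1)},$$
which proves the first claim.

For the second, choose $\alpha$ so that $\int_{B_1}\psi=0$. The first positive radial Neumann eigenvalue of $B_1$ is $j_1^2$, so $j_1^2\int_{B_1}\psi^2\le\int_{B_1}|\nabla\psi|^2$. The equation for $w$ gives $Q(f)=Q(\psi)$. Since $\lambda_\beta\le j^2$, both inequalities follow. ∎

### 5.2. The uniform expansion

Here integrals with no domain are over $\mathbb R^N$. Recall that $\delta=ar^N$.

*Proof of Theorem 1.7: estimate from above.* Let $x_0\in\partial\Omega$ and $v(s)=|B_s(x_0)\cap\Omega|$. Writing $\partial\Omega$ as a graph over its tangent plane, we find
$$v'(s)=Nas^{N-1}-\tfrac{N-1}2\,\omega_{N-1}H(x_0)\,s^N+O(s^{N+1}).$$
Define $\rho:\Omega\to[0,\infty)$ by $a(r\rho(x))^N=v(|x-x_0|)$. Then $D_{x_0}=\{\rho<1\}$, and
$$r^2|\nabla\rho|^2=\Big(\frac{v'}{I_0(v)}\Big)^2\le1-c^*H(x_0)\,r\rho+Cr^2\rho^2.$$
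Near $x_0$ this follows from the expansion of $v'$. Away from $x_0$ it holds after increasing $C$, since $r\rho$ is bounded below there. We may also assume that the right-hand side is positive for all $\rho\ge0$.

The distribution of $\rho$ in $\Omega$ is that of $|y|$ in a ball, with respect to the measure $\frac12r^Ndy$. Use $w(\rho(x))$ as a test function. Extending the integrals from that ball to $\mathbb R^N$ increases the numerator and decreases the denominator. Hence
$$r^2\lambda(\beta,D_{x_0})\le\frac{\int\big(1-c^*H(x_0)r|y|+Cr^2|y|^2\big)|\nabla w|^2}{\int mw^2}\le\lambda_\beta\big(1-c_\beta H(x_0)r+Cr^2\big).\tag{5.3}$$
Taking $H(x_0)=\hat H$ gives the upper bound for $\Lambda(\beta,\delta)$. ∎

*Proof of Theorem 1.7: estimate from below.* Fix $s_0\in(0,|\Omega|)$ such that $|(I/I_0)^2-1|\le\gamma/8$ on $(0,s_0]$. Define
$$q(y)=\Big(\frac I{I_0}\Big)^2(ar^N|y|^N)\ \text{ if }ar^N|y|^N\le s_0,\qquad q(y)=1\ \text{ otherwise}.$$
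By (5.1), in all of $\mathbb R^N$,
$$|q-1|\le\min\{\gamma/8,\ Cr|y|\},\qquad q\ge1-c^*\hat Hr|y|-Cr^2|y|^2.\tag{5.4}$$

For finite $\beta$, let $v$ be given by Lemma 3.1 with $\varepsilon=s_0-\delta$. Then $\chi\le Cr^N\le Cr^2$. For $\beta=\infty$, take $v\in\mathcal U(\delta)$.

Set $f(y)=v^*(ar^N|y|^N)$. The optimal set is a superlevel set of $v$ of measure $\delta$, so it corresponds to $B_1$. By (5.2) and (3.1), $f$ is a nonzero radial function in $H^1(\mathbb R^N)$, and
$$\int q|\nabla f|^2\le r^2\Lambda(\beta,\delta)\Big(\int mf^2+Cr^2\int_{B_1}f^2\Big).\tag{5.5}$$

Let $\vartheta=1+c_\beta\hat Hr+Kr^2$, where $K$ is a large constant to be fixed and $Kr\le1$. Suppose that $r^2\Lambda(\beta,\delta)\le\lambda_\beta/\vartheta$. With $p=\vartheta q-1$, inequality (5.5) gives
$$Q(f)+\int p|\nabla f|^2\le Cr^2\int_{B_1}f^2.\tag{5.6}$$
By (5.4) and Lemma 5.1, for small $r$ and with $C$ independent of $K$,
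$$|p|\le\frac\gamma4,\qquad\int p^2|\nabla w|^2\le Cr^2,\qquad\int p|\nabla w|^2\ge(K-C)r^2\int|\nabla w|^2.$$
Write $f=\alpha w+\psi$ as in Lemma 5.1. Young's inequality gives
$$\int p|\nabla f|^2\ge\alpha^2\int p|\nabla w|^2-\frac{4\alpha^2}\gamma\int p^2|\nabla w|^2-\frac\gamma2\int|\nabla\psi|^2.$$
Substituting into (5.6), we arrive at
$$\Big(\frac\gamma2-Cr^2\Big)\int|\nabla\psi|^2+(K-C)\,r^2\alpha^2\int|\nabla w|^2\le0.$$
Fix $K>C$ and then take $r$ small. This forces $f=0$, a contradiction. Therefore
$$r^2\Lambda(\beta,\delta)\ge\lambda_\beta\big(1-c_\beta\hat Hr-Kr^2\big).$$
Together with (5.3), this proves both assertions of the theorem. ∎

**Remark 5.2.** Let $\varphi=w_\infty$. Multiplying its radial equation by $\rho^i\varphi$ and by $\rho^{i+1}\varphi'$, for $i=N-1$ and $i=N$, one finds
$$2\int_0^1\varphi'^2\rho^N\,d\rho=\int_0^1\varphi'^2\rho^{N-1}\,d\rho+\frac{N^2-1}4\int_0^1\varphi^2\rho^{N-2}\,d\rho.$$
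Hence $a^{-1/N}c_\infty$ is the constant $\overline C_N$ of [17, Theorem 1.8]. Of the two bounds in that theorem, the upper one is sharp.
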